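\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tk}{\tilde\kappa}

\title{The Exact Bias of Isotonic Regression\\ and the Limits of Divide and Conquer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much can be gained by averaging isotonic estimators over disjoint subsamples depends on their bias, whose order has so far been known only up to logarithmic factors. We show that if the derivative of the regression function, the design density and the variance function are H\"older with exponent $s\in(0,1]$, then the least squares estimator and its inverse have bias $O(n^{-(1+s)/3})$, and that this order is attained. For $s=1$ we prove that $n^{2/3}$ times the bias of the estimator converges at almost every point of positive variance, and we give the limit in closed form. The errors may be heteroscedastic, skewed or discrete, and need only a bounded moment of order greater than three. These results follow from a Berry--Esseen bound without logarithms and an explicit Edgeworth expansion around Chernoff's distribution. When the limiting bias is nonzero, the average of $m$ estimators has a centered normal limit exactly when $m=o(n^{2/3})$, and its best rate in the total sample size $N$ is $N^{2/5}$. We also determine the order of its maximal risk over H\"older classes for every $m$.
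\end{abstract}

\section{Introduction}

Consider independent copies of a pair $(X,Y)$ satisfying
\[
Y=\mu(X)+\epsilon,
\]
where $X\in[0,1]$ has density $f$, the function $\mu$ is decreasing, and $\epsilon$ has conditional mean zero and conditional variance $v^2(X)$. Let $\hat\mu_n$ be the nonincreasing least squares estimator (LSE) based on $n$ observations. At an interior point $t$, with $a=\mu(t)$, it is classical that
\[
n^{1/3}(\hat\mu_n(t)-\mu(t))\stackrel d\to\kappa Z,\qquad
n^{1/3}(\hat\mu_n^{-1}(a)-t)\stackrel d\to\tk Z,
\]
where
\begin{equation}\label{eq:kappa}
\tk=\tk(t)=\left(\frac{4v^2(t)}{\mu'(t)^2f(t)}\right)^{1/3},\qquad \kappa=\kappa(t)=|\mu'(t)|\,\tk(t).
\end{equation}
Here $Z$ is the location of the maximum of $W(r)-r^2$, for a two-sided Brownian motion $W$. We write $G$ for its distribution function (Chernoff's distribution), $\varphi$ for its density, and $\nu\approx0.2636$ for its variance \cite{GW}.

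Banerjee, Durot and Sen \cite{BDS} split a sample of size $N=mn$ into $m$ subsamples and studied the average $\bar\theta$ of the $m$ resulting estimators. Averaging reduces the variance and leaves the bias unchanged, so the bias decides how large $m$ may be. They proved that the bias of $\hat\mu_n(t)$ is $O(n^{-7/15+\zeta})$ for all $\zeta>0$ when $\mu'$ is Lipschitz. They also proved that the bias of $\hat\mu_n^{-1}(a)$ is $o(n^{-1/2})$ when $\mu'$ is H\"older with exponent $s>3/4$. The corresponding rates for $\bar\theta$ are almost $N^{7/19}$, and $N^{3/8}$. They asked for the optimal order of the bias as a function of $s$, in both problems.\footnote{See Theorems 4.3 and 4.4 and Remark 5.1 of \cite{BDS}. We use the numbering of the 2016 arXiv text.} Their analysis builds on Durot \cite{Durot}. Shi, Lu and Song \cite{SLS} studied averaging for general cube-root $M$-estimators, and Banerjee and Durot \cite{BD} proposed another way of pooling.

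The sharpest earlier results that we know of are the following. For a fixed design and subexponential errors, Dai, Song, Barber and Raskutti \cite{DSBR} bounded the bias of $\hat\mu_n$ by a multiple of $(\log n/n)^{(1+s)/3}$ for $s<1$, and of $n^{-2/3}(\log n)^{10/3}$ for $s=1$. They also constructed regression functions, depending on $n$, whose bias is at least of order $n^{-(1+s)/3}(\log n)^{-5(1+s)/3}$ at a positive fraction of the design points. For i.i.d.\ subexponential errors, Han and Kato \cite{HK} proved that the error of the Chernoff approximation is $O(n^{-1/3})$ up to a power of $\log n$; they also treated flat points and boundary points, which we do not. These results give the right exponents. They do not give the exact order or a leading term, so they cannot describe $\bar\theta$ at the critical value of $m$. The present paper contains the following results.

\begin{enumerate}
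\item For every $s\in(0,1]$, the error of the Chernoff approximation is $O(n^{-s/3})$ and the bias is $O(n^{-(1+s)/3})$, for both the LSE and its inverse. A fixed regression function attains this order of bias. This answers the question of \cite{BDS}.

\item For $s=1$ and almost every $t$ with $v(t)>0$,
\begin{equation}\label{eq:main}
n^{2/3}\big(\E\hat\mu_n(t)-\mu(t)\big)\longrightarrow
\frac{2^{4/3}\nu}{f(t)}\,\frac{d}{dt}\left(\frac{f(t)v^4(t)}{|\mu'(t)|}\right)^{1/3}.
\end{equation}
The assumptions are weaker than those of the $O(n^{-7/15+\zeta})$ bound. There is a similar formula for the inverse, in which lattice errors can produce an extra term. We also obtain the term of order $n^{-1/3}$ in the distribution functions of both estimators, up to a lattice correction that we bound.

\item We find the exact range of $m$ in which $\bar\theta$ is asymptotically centered and normal, the optimal $m$ with its constant, and the order of the maximal risk of $\bar\theta$ over H\"older classes.
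\end{enumerate}

We do not couple the partial sums with Brownian motion, since such couplings lose a logarithm. Instead we write the distribution function of $\hat\mu_n(t)$ in terms of the maxima of two independent random walks. We then evaluate the Brownian non-crossing probability along each walk and sum the one-step errors. This belongs to the tradition of corrected diffusion approximations started by Siegmund \cite{S79,S85}. The rate without logarithms in i.i.d.\ boundary problems goes back to Nagaev \cite{Nagaev}. Corrections for curved boundaries are given by Keener \cite{Keener}, building on work of Hogan on the overshoot, and by Gobet and Menozzi \cite{GM} for Euler schemes. Our setting requires steps that are not identically distributed and may be lattice, together with bounds that can be integrated over the level, so we prove the version that we need.

Section~\ref{sec:iso} states the results on the LSE. Section~\ref{sec:split} applies them to sample-splitting and to current status data, and Section~\ref{sec:super} treats the maximal risk. Section~\ref{sec:concl} lists what remains open. The proofs are in Section~\ref{sec:proofs}, with the more technical lemmas deferred to Appendix~\ref{sec:app}.

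\section{Isotonic regression: bias and the Chernoff approximation}\label{sec:iso}

Fix a version $P_x$ of the law of $\epsilon$ given $X=x$, with mean zero and variance $v^2(x)$. Throughout, we assume the following for some $A\ge1$, $p\in(3,4]$ and $s\in(0,1]$.
\begin{description}
\item[(A1)] $\mu$ is differentiable, and $-\mu'$ and $f$ take their values in $[1/A,A]$.
\item[(A2)] $\E(|\epsilon|^p\mid X=x)\le A$ for all $x\in[0,1]$.
\item[(A3)] $\mu'$, $f$ and $v^2$ are H\"older on $[0,1]$ with exponent $s$ and constant $A$.
\end{description}
We take $\hat\mu_n$ left-continuous and constant between consecutive design points, and extend it by constants beyond the extreme ones. Its inverse is $\hat\mu_n^{-1}(a)=\sup\{t\in[0,1]:\hat\mu_n(t)\ge a\}$, with $\sup\emptyset=0$. When $v(t)>0$ we set
\[
Z_n(t)=\frac{n^{1/3}}{\kappa(t)}\big(\hat\mu_n(t)-\mu(t)\big),\qquad
\tilde Z_n(t)=\frac{n^{1/3}}{\tk(t)}\big(\hat\mu_n^{-1}(\mu(t))-t\big).
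\]

\subsection{The order of the bias}

To allow for small variances, define
\[
\delta_n(t)=n^{-s/3}v(t)^{2s/3-2}+n^{-1/3}v(t)^{-1/3-p/(p-2)}.
\]
This is of order $n^{-s/3}$ when $v(t)$ is bounded away from zero.

\begin{theorem}\label{thm:BE}
Let $\vartheta>0$. There are $C$ and $n_0$, depending only on $A,p,s,\vartheta$, such that
\[
|\P(Z_n(t)<z)-G(z)|+|\P(\tilde Z_n(t)<z)-G(z)|\le \frac{C\delta_n(t)}{(1+|z|)^3}
\]
for all $n\ge n_0$, all $z\in\R$, and all $t$ with $t\wedge(1-t)\ge n^{-1/3}\log^2n$ and $\delta_n(t)\le n^{-\vartheta}$.
\end{theorem}

\begin{theorem}\label{thm:order}
\begin{enumerate}
\item[(i)] There are $C$ and $n_0$, depending only on $A,p,s$, such that
\[
|\E\hat\mu_n(t)-\mu(t)|+|\E\hat\mu_n^{-1}(\mu(t))-t|\le Cn^{-(1+s)/3}
\]
whenever $n\ge n_0$, $t\wedge(1-t)\ge n^{-1/3}\log^2n$ and $v(t)\ge1/A$.
\item[(ii)] Let $t_0\in(0,1)$ and $\mu(x)=t_0-x+\frac14|x-t_0|^{1+s}$. Let $X$ be uniform, and let $\epsilon$ be standard normal and independent of $X$. Then both biases at $t_0$, multiplied by $n^{(1+s)/3}$, converge to positive limits.
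\end{enumerate}
\end{theorem}

\begin{remark}
The assumptions of \cite[Theorem 4.3]{BDS} imply ours with $p=4$, and include $v^2(t)\ge c\,(t\wedge(1-t))$. For $t\wedge(1-t)\ge c'n^{-1/6}\log n$ we then have $v(t)\ge n^{-1/12}$ eventually. Integrating Theorem~\ref{thm:BE} bounds both biases by
\[
Cn^{-1/3}v(t)^{2/3}\delta_n(t)\le C\big(n^{-(4+7s)/18}+n^{-19/36}\big),
\]
which is $o(n^{-1/2})$ for $s>5/7$. This recovers that theorem, including its uniformity near the boundary. It also gives the same uniform statement for $\hat\mu_n(t)$, which was left open in \cite{BDS}.
\end{remark}

\subsection{The leading term of the bias}

Let $d_L$ be the L\'evy distance. Call $t\in(0,1)$ \emph{regular} if $v(t)>0$, the functions $\mu'$, $f$ and $v^2$ are differentiable at $t$, and
\begin{equation}\label{eq:regular}
\frac1{y}\int_{t-y}^{t+y}d_L(P_x,P_t)\,dx\to0\qquad\text{as }y\downarrow0.
\end{equation}
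Condition \eqref{eq:regular} holds wherever $x\mapsto P_x$ is weakly continuous. It also holds almost everywhere, by Lebesgue's differentiation theorem applied to $x\mapsto d_L(P_x,P)$ for $P$ in a countable dense set. Hence, \emph{when $s=1$, almost every $t$ with $v(t)>0$ is regular}.

The \emph{span} of a nondegenerate law is the largest $h>0$ such that the law is carried by $h\mathbb Z$; it is $0$ if there is no such $h$. At a regular point $t$, let $h$ be the span of $P_t$ and put
\[
\alpha_1=\frac{\mu''}{\mu'},\quad \alpha_2=\frac{f'}f,\quad \alpha_3=\frac{(v^2)'}{v^2},\quad
\alpha_4=\frac{|\mu'|\,\E(\epsilon^3\mid X=t)}{v^4},\quad \alpha_5=\frac{|\mu'|\,h}{v^2},
\]
all functions being evaluated at $t$.

\begin{theorem}\label{thm:bias}
Let $s=1$, let $t$ be regular, and let $a=\mu(t)$.
\begin{enumerate}
\item[(i)] Whatever the value of $h$,
\[
n^{2/3}\big(\E\hat\mu_n(t)-\mu(t)\big)\to b:=\frac{\nu\kappa\tk}{3}\,(2\alpha_3+\alpha_2-\alpha_1).
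\]
\item[(ii)] If $h=0$, or if $h>0$ and $Y-a\in h\mathbb Z$ almost surely, then
\[
n^{2/3}\big(\E\hat\mu_n^{-1}(a)-t\big)\to\tilde b:=\nu\tk^2\left(\alpha_3-\frac{\alpha_1}2+\alpha_5\right).
\]
In all cases the limit points of this sequence lie within $\nu\tk^2\alpha_5$ of $\nu\tk^2(\alpha_3-\alpha_1/2)$.
\end{enumerate}
\end{theorem}

By \eqref{eq:kappa}, $b$ is the right-hand side of \eqref{eq:main}. It vanishes only at the critical points of $fv^4/|\mu'|$. Thus smoothness beyond $s=1$ does not in general reduce the order of the bias. Neither limit involves the skewness of the errors.

\subsection{An Edgeworth expansion}

Let
\[
R_z=\sup_{r\ge0}\{W(r)-2zr-r^2\},\qquad q(z,x)=\P(R_z<x),\qquad g(z)=\partial_xq(z,0+).
\]
Then $\varphi(z)=g(z)g(-z)/2$ \cite{Chernoff}, and the Fourier transform of $g$ is explicit in terms of the Airy function \cite{G89,GW}. Define the even functions
\[
\psi(z)=\int_z^\infty y\varphi(y)\,dy,\qquad \chi(z)=\frac{g'(z)g(-z)+g(z)g'(-z)}{32},
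\]
and
\begin{align*}
Q&=\tfrac13\big\{(\alpha_1-\alpha_2-3\alpha_3)(2\chi-\psi)+\alpha_3z^2\varphi+2\alpha_4(\psi-\chi)\big\},\\
\tilde Q&=Q+\tfrac16(\alpha_1+2\alpha_2-2\alpha_3)z^2\varphi .
\end{align*}

\begin{theorem}\label{thm:edge}
Let $s=1$ and let $t$ be regular. Then
\begin{align*}
\P(Z_n(t)<z)&=G(z)+\tk n^{-1/3}\{Q(z)+e_n(z)\},\\
\P(\tilde Z_n(t)<z)&=G(z)+\tk n^{-1/3}\{\tilde Q(z)+\tilde e_n(z)\},
\end{align*}
where $|e_n|\vee|\tilde e_n|\le\alpha_5\psi+o(1)$ uniformly on $\R$. In particular, both remainders tend to zero uniformly when $h=0$. If $h>0$ and $Y-\mu(t)\in h\mathbb Z$ almost surely, then $\tilde e_n\to-\alpha_5\psi$ uniformly.
\end{theorem}

\begin{remark}\label{rem:jump}
Condition \eqref{eq:regular} cannot be dropped at a given point. Take $\mu$ linear and $X$ uniform. Let the errors be random signs to the left of $t$, and Laplace with variance one to the right of $t$. Then $\alpha_1=\dots=\alpha_4=0$, but the limit in Theorem~\ref{thm:bias}(i) becomes $-(\sqrt2-1)\nu\kappa^2$; see Section~\ref{sec:pfbias}.
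\end{remark}

\begin{remark}
The results of this section also hold for the fixed design $X_i=F^{-1}(i/n)$, where $F$ is the distribution function with density $f$, provided that \eqref{eq:regular} is replaced by weak continuity at $t$. In the proofs, the variable $\Lambda$ of Section~\ref{sec:pfBE} is then bounded, and the processes $B^\pm$ of Section~\ref{sec:pfedge} vanish.
\end{remark}

\section{Consequences for sample-splitting in monotone function models}\label{sec:split}

\subsection{The regression model}

Let $\theta_0$ be $\mu(t)$ or $\mu^{-1}(a)=t$. Let $\hat\theta_1,\dots,\hat\theta_m$ be its isotonic estimators computed from $m$ disjoint subsamples of size $n$, and let $\bar\theta$ be their average. Put $(\sigma^2,b_0)=(\nu\kappa^2,b)$ in the direct problem and $(\sigma^2,b_0)=(\nu\tk^2,\tilde b)$ in the inverse problem.

\begin{theorem}\label{thm:pool}
Let $s=1$ and let $t$ be regular. In the inverse problem, assume one of the two conditions in Theorem~\ref{thm:bias}(ii). Let $n\to\infty$ and $m=m_n\to\infty$.
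\begin{enumerate}
\item[(i)] If $m/n^{2/3}\to c\in[0,\infty)$, then $\sqrt m\,n^{1/3}(\bar\theta-\theta_0)\stackrel d\to \mathcal N(b_0\sqrt c,\sigma^2)$.
\item[(ii)] If $m/n^{2/3}\to\infty$, then $n^{2/3}(\bar\theta-\theta_0)\to b_0$ in probability.
\item[(iii)] If $b_0\ne0$, then with $N=mn$,
\[
\liminf N^{4/5}\,\E(\bar\theta-\theta_0)^2\ge5\cdot4^{-4/5}|b_0|^{2/5}\sigma^{8/5},
\]
and the bound is attained in the limit when $m\sim\sigma^2n^{2/3}/(4b_0^2)$.
\end{enumerate}
\end{theorem}

For $b_0\ne0$, the centered normal approximation on which the confidence intervals of \cite{BDS} rest is therefore valid if and only if $m=o(n^{2/3})$, that is, $m=o(N^{2/5})$.

\begin{remark}
Since the leading term of the bias is an exact power of $n$, it can be removed by extrapolation. Let $\bar\theta'$ be the pooled estimator from $m$ further subsamples of size $8n$. Then $(4\bar\theta'-\bar\theta)/3$ has bias $o(n^{-2/3})$. By (i), it has a centered normal limit also when $m\asymp n^{2/3}$, at the rate $N^{2/5}$. No derivative needs to be estimated.
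\end{remark}

\subsection{Current status data}

Let a failure time $T_0$, independent of $X$, have distribution function $F_0$ and density $f_0$. We observe $(X,\one\{T_0\le X\})$. With $Y=-\one\{T_0\le X\}$ we have $\mu=-F_0$ and $v^2=F_0(1-F_0)$, and the maximum likelihood estimator is $\hat F_n=-\hat\mu_n$. Write $\hat F_n^{-1}(a)=\sup\{x\in[0,1]:\hat F_n(x)\le a\}$. If $a=F_0(t)$, then $Y-\mu(t)$ takes only the values $a$ and $a-1$. So one of the two conditions in Theorem~\ref{thm:bias}(ii) always holds, and we obtain the following.

\begin{corollary}
Suppose that $f$ and $f_0$ are Lipschitz and positive on $[0,1]$, and differentiable at $t\in(0,1)$. Let $a=F_0(t)$. Put $h=1/k$ if $a=j/k$ in lowest terms, and $h=0$ if $a$ is irrational. Then
\begin{align*}
n^{2/3}\big(\E\hat F_n(t)-a\big)&\to-\frac{\nu\kappa\tk}3\left\{\frac{2(1-2a)f_0(t)}{a(1-a)}+\frac{f'(t)}{f(t)}-\frac{f_0'(t)}{f_0(t)}\right\},\\
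n^{2/3}\big(\E\hat F_n^{-1}(a)-t\big)&\to\nu\tk^2\left\{\frac{(1-2a+h)f_0(t)}{a(1-a)}-\frac{f_0'(t)}{2f_0(t)}\right\},
\end{align*}
and Theorem~\ref{thm:pool} applies with these limits as $b_0$.
\end{corollary}

The term in $h$ arises because $\hat F_n$ can be exactly equal to a rational $a$ on an interval, of which $\hat F_n^{-1}(a)$ is the right endpoint.

\section{Smoothness and the super-efficiency phenomenon}\label{sec:super}

In \cite[Theorem 6.1]{BDS} it is shown, for the inverse problem, that the maximal risk of $\bar\theta$ is at least of order $m^{2/3}N^{-2/3}$ over a class in which $\mu'$ has no prescribed modulus of continuity. Theorem~\ref{thm:order} shows how this changes with smoothness.

Fix $A\ge3$. In the direct problem, fix $t\in(0,1)$, and let $\mathcal P_s$ be the class of models satisfying (A1)--(A3) and $v\ge1/A$. In the inverse problem, fix $a$, and require in addition that $\theta_0=\mu^{-1}(a)\in[1/4,3/4]$.

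\begin{theorem}\label{thm:risk}
In both problems, for all large $n$ and uniformly in $m\ge1$,
\[
\sup_{\mathcal P_s}\E\big[N^{2/3}(\bar\theta-\theta_0)^2\big]\asymp m^{-1/3}+m^{2/3}n^{-2s/3}.
\]
\end{theorem}

Thus pooling improves on the order of the maximal risk of the global LSE exactly when $m\to\infty$ and $m=o(n^s)$. The normalized maximal risk diverges exactly when $m/n^s\to\infty$. The best choice is $m\asymp n^{2s/3}$. It gives a maximal risk of order $N^{-2(1+s)/(3+2s)}$, which is the usual pointwise minimax rate for smoothness $1+s$ \cite{Tsybakov}, with no logarithmic loss. The subsample size acts like a bandwidth $n^{-1/3}$, and the loss in maximal risk is the cost of oversmoothing.

\section{Conclusion}\label{sec:concl}

We have determined the order of the bias of the isotonic LSE and of its inverse for all $s\in(0,1]$, and the leading term for the LSE at every regular point when $s=1$. For the inverse, one case is incomplete. If $P_t$ has positive span but $Y-\mu(t)$ is not confined to the corresponding lattice, we give only an interval containing the limit points. Terms beyond $n^{-2/3}$ would permit repeated extrapolation, and we have not studied them. Our reduction to two independent walks uses the order structure of the line, so it does not extend directly to multivariate cube-root problems such as those in \cite{SLS}.

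\section{Proofs of the main results}\label{sec:proofs}

The letters $C,c$ denote positive constants that may change from line to line, and $n$ is always large. In Sections~\ref{sec:walk} and \ref{sec:pfBE} the constants depend only on $A,p,s,\vartheta$, except in statements about a given sequence of walks, where they may depend on that sequence. We write $z_-=\max(-z,0)$. On functions of $(z,x)$, subscripts $z$ and $x$ denote partial derivatives.

\subsection{Preliminaries: Brownian motion with parabolic drift}

Let $\cL=\partial_z+2z\partial_x+\frac12\partial_x^2$. The use of a heat equation to study $Z$ goes back to Chernoff \cite{Chernoff}. The next lemma is proved in Appendix~\ref{app:q}.

\begin{lemma}\label{lem:q}
The function $q$ is smooth on $\R\times[0,\infty)$, with $\cL q=0$, $q(z,0)=0$ and $g>0$. For some $c_0>0$, the function $\Gamma(z,x)=\exp\{-c_0|x-z_-^2|/(1+|z|)\}$ satisfies
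\[
|\partial_z^j\partial_x^kq(z,x)|\le C_{jk}(1+|z|)^{2j+k}\,\Gamma(z,x),\qquad j+k\ge1.
\]
Moreover, $\P(|R_z-z_-^2|\ge y)\le Ce^{-cy/(1+|z|)}$ for $y\ge0$.
\end{lemma}

Let $D(r)=x+2zr+r^2-W(r)$, and let $\tau$ be the hitting time of zero by $D$. For a function $\beta$ of polynomial growth, put
\[
\cG_k\beta\,(z,x)=\E\int_0^\tau\beta(r)\,\partial_x^kq(z+r,D(r))\,dr.
\]
For a function $U(z,x)$, put
\[
\langle U\rangle(z)=\int_0^\infty U(z,x)q_x(-z,x)\,dx,\qquad [U]_\pm(z)=\langle U\rangle(z)\pm\langle U\rangle(-z).
\]
Splitting $W(r)-r^2$ at $r=z$ shows that $G(z)=\P(R_z<R'_{-z})=\langle q\rangle(z)$, where the prime denotes an independent copy.

\begin{lemma}\label{lem:explicit}
We have $\E[g(z+\tau);\tau<\infty]=q_x(z,x)$, so that $q_x>0$. Furthermore,
\[
\langle q_x\rangle=4\psi,\quad [\cG_1r^2]_+=\frac{2\chi-\psi}3,\quad
[\tfrac12\cG_2r]_+=\psi-2\chi+\frac{z^2\varphi}3,\quad [\cG_31]_+=8\chi,
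\]
and $\int\psi=\int\chi=\nu$. The functions $\varphi,\psi,\chi$ decay at least exponentially.
\end{lemma}

\begin{proof}
The following functions vanish at $x=0$:
\begin{gather*}
U_0=\tfrac12q_z,\qquad U_1=\tfrac16(xq_x-zq_z),\qquad U_2=\tfrac16xq_z+\tfrac1{24}q_{zz},\\
U_3=\tfrac12q_{zz}+4xq_z+8zxq_x,\qquad U_4=-4U_1-2zU_0,\qquad U_5=-3U_2-2zU_1.
\end{gather*}
We have $q_{xx}=-2q_z-4zq_x$, $\cL q_x=0$, $\cL q_z=-2q_x$ and $\cL q_{zz}=-4q_{zx}$. Also $\cL(zU)=z\cL U+U$ and $\cL(xU)=x\cL U+2zU+U_x$. These relations give
\begin{gather*}
\cL U_0=-q_x,\qquad \cL U_1=-U_0,\qquad \cL U_2=-2U_1,\\
\cL U_3=-q_{xxx},\qquad \cL U_4=-\tfrac12q_{xx},\qquad \cL U_5=-U_4.
\end{gather*}
Apply It\^o's formula along $(z+r,D(r))$, up to time $\tau$, to $q_x$, $U_2+2rU_1+r^2U_0$, $U_5+rU_4$ and $U_3$. By Lemma~\ref{lem:q} there is no contribution from $r\to\infty$. We obtain the first assertion, and
\[
\cG_1r^2=U_2,\qquad \tfrac12\cG_2r=U_5,\qquad \cG_31=U_3.
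\]

The function $\pi(z,x)=q_x(-z,x)$ satisfies $\pi_z=-2z\pi_x+\frac12\pi_{xx}$ and $\pi_x(z,0)=4z\pi(z,0)$. Hence
$(U\pi)_z=\pi\cL U+\partial_x(\frac12U\pi_x-\frac12U_x\pi-2zU\pi)$, and integration in $x$ gives
\begin{equation}\label{eq:green}
\langle U\rangle'(z)=\langle\cL U\rangle(z)+\tfrac12U_x(z,0)g(-z).
\end{equation}
With $U=q$ this is $\varphi(z)=g(z)g(-z)/2$. The exponential decay of $\varphi,\psi,\chi$ now follows from Lemma~\ref{lem:q}. By the same lemma, $\langle U\rangle$ vanishes at $\pm\infty$ for $U=q_x$ and for each $U_j$.

Since $q_{xx}(z,0)=-4zg(z)$, \eqref{eq:green} gives $\langle q_x\rangle'=-4z\varphi$, so $\langle q_x\rangle=4\psi$ and $[q_x]_-=0$. The $x$-derivatives of $U_0,\dots,U_3$ at $x=0$ are $g'/2$, $(g-zg')/6$, $g''/24$ and $g''/2+8zg$. Therefore \eqref{eq:green} gives, successively,
\begin{align*}
[U_0]_+'&=\varphi'/2, & [U_0]_+&=\varphi/2,\\
[U_1]_-'&=-\varphi/2+(2\varphi-z\varphi')/6, & [U_1]_-&=-z\varphi/6,\\
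[U_2]_+'&=z\varphi/3+2\chi'/3, & [U_2]_+&=(2\chi-\psi)/3,\\
[U_3]_+'&=-[q_{xxx}]_-+8\chi'+16z\varphi, & [U_3]_+&=8\chi.
\end{align*}
In the last line we used $[q_{xxx}]_-=16z\varphi$, which follows from one integration by parts. Also $[U_5]_+=-3[U_2]_+-2z[U_1]_-$, which is the stated expression.

Finally, $\int\psi=\int z^2\varphi=\nu$. Integrating $\langle q_z\rangle'=-8\psi+\frac12g'(z)g(-z)$ over $\R$ yields $\int g'(z)g(-z)\,dz=16\nu$, that is, $\int\chi=\nu$.
\end{proof}

\subsection{Preliminaries: the maximum of a walk with parabolic drift}\label{sec:walk}

Let $n^{-1}\le\eta\le\lambda\le\delta\le n^{-\vartheta/3}$ and $|z|\le\log n$. Put
\[
r_i=i\eta^2,\qquad H=8\log n,\qquad K=\lfloor H/\eta^2\rfloor.
\]
Consider a walk $S_j=\xi_1+\dots+\xi_j$ with at least $K$ and at most $n$ independent steps, and define $\beta_i,\omega_i$ by
\[
\E\xi_i=-\eta^2(2z+2r_i+\beta_i),\qquad \Var\,\xi_i=\eta^2(1+\omega_i).
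\]
Call the walk \emph{admissible with parameter $z$} if $\E\xi_i$ is nonincreasing in $i$, if $|\beta_i|\le\delta(1+r_i)^2$ for $i\le K$, and if
\[
|\omega_i|\le\delta(1+r_i),\qquad \E|\xi_i-\E\xi_i|^p\le\eta^2\lambda^{p-2}\qquad\text{for all }i.
\]
Using $|\xi|^3\le\lambda\xi^2+\lambda^{3-p}|\xi|^p$, we then have, for $i\le K$,
\begin{equation}\label{eq:moments}
|\E\xi_i|\le CH\eta^2,\quad \tfrac12\eta^2\le\E\xi_i^2\le2\eta^2,\quad \E|\xi_i|^3\le C\eta^2\lambda,\quad \E|\xi_i|^p\le C\eta^2\lambda^{p-2}.
\end{equation}

Let $M=\max_j|S_j-\E S_j|/(1+r_j)$. The maximal Fuk--Nagaev inequality (see \cite{Rio}) states that, for independent centered variables $\xi_i'$,
\[
\P\Big(\max_j\Big|\sum_{i\le j}\xi'_i\Big|>y\Big)\le2\exp\Big(-\frac{c_py^2}{\sum\E\xi_i'^2}\Big)+C_py^{-p}\sum\E|\xi_i'|^p.
\]
Apply it to the centered steps with $r_i\le2^k$, at level $2^{k-1}y$. The resulting bound is
$2\exp\{-cy^2/(2^{-k}+\delta)\}+C\lambda^{p-2}2^{k(1-p)}y^{-p}$. Summing over $0\le k\le C\log n$ gives
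\begin{equation}\label{eq:M}
\P(M>y)\le Ce^{-cy^2}+C\lambda^{p-2}y^{-p},\qquad y\ge1.
\end{equation}

For $x\ge0$, let $D_j=x-S_j$ and $T=\min\{j\ge1:D_j\le0\}$, with $\min\emptyset=\infty$. Let $V=-D_T$ on $\{T\le K\}$ and $V=0$ otherwise. We study
\[
\Delta(x)=\P(T=\infty)-q(z,x),
\]
and we set $\Delta(x)=0$ for $x<0$. Put $\zeta=(p-3)/2$. The following bound on the overshoot is proved in Appendix~\ref{app:over}.

\begin{lemma}\label{lem:over}
For any walk with at most $K$ independent steps satisfying \eqref{eq:moments}, and any $x\ge0$, we have $\E V^{1+\zeta}\le C\lambda^{1+\zeta}$.
\end{lemma}

\begin{proposition}\label{prop:one}
For an admissible walk and $x\ge0$,
\begin{equation}\label{eq:identity}
\begin{split}
\Delta(x)={}&\E\sum_{i=1}^{T\wedge K}\Big\{\eta^2\beta_iq_x+\tfrac12\eta^2\omega_iq_{xx}-\tfrac16(\E\xi_i^3)q_{xxx}\Big\}(z+r_{i-1},D_{i-1})\\
&+\E[g(z+r_T)V;\,T\le K]+O(\lambda n^{-c}).
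\end{split}
\end{equation}
Moreover, $|\Delta(x)|\le C\delta(1+|z|)^7$. The stronger bound $|\Delta(x)|\le C\delta e^{-c|z|}$ holds if
\begin{equation}\label{eq:far}
z\ge0\ \text{and}\ x\ge z^2/2,\qquad\text{or}\qquad z\le0\ \text{and}\ x\le z^2/2.
\end{equation}
\end{proposition}

\begin{proof}
Extend $q(z,\cdot)$ to $x<0$ by its Taylor polynomial of degree four at $0$, multiplied by a fixed smooth cutoff equal to one near $0$. For first argument in $[-2H,2H]$, the first four $x$-derivatives are then $O(H^C)$ on all of $\R$. A third-order Taylor expansion with increment $\xi$ therefore has remainder at most $CH^C\min(|\xi|^3,\xi^4)\le CH^C|\xi|^p$. Using $\cL q=0$ and \eqref{eq:moments}, we find that for $y\ge0$ and $i\le K$,
\[
\E q(z+r_i,y-\xi_i)-q(z+r_{i-1},y)
\]
equals the expression in braces in \eqref{eq:identity}, evaluated at $(z+r_{i-1},y)$, plus $O(H^C\eta^2\lambda^{p-2})$. Summing up to $T\wedge K$ shows that the first term of \eqref{eq:identity} equals
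\begin{equation}\label{eq:stopped}
\E q(z+r_{T\wedge K},D_{T\wedge K})-q(z,x)+O(H^C\lambda^{p-2}).
\end{equation}
On $\{T\le K\}$ we have $q(z+r_T,-V)=-g(z+r_T)V+O(H^CV^{1+\zeta})$. By Lemma~\ref{lem:over}, this error has expectation $O(\lambda n^{-c})$.

Next, for $i\le K$,
\begin{equation}\label{eq:path}
|D_i-(x+2zr_i+r_i^2)|\le M(1+r_i)+1.
\end{equation}
On $\{M\le H/8\}$ this gives $D_K\ge H^2/2$. Since $R_{z+r_K}\le R_0$, it follows that $1-q(z+r_K,D_K)\le Ce^{-cH^2}$. Also, because $\E\xi_i$ is nonincreasing, $\E S_j\le-Hr_j/2$ for $j\ge K$. So on the same event $S_j<0$ for all $j\ge K$, and $T>K$ implies $T=\infty$. By \eqref{eq:M}, $\P(M>H/8)=O(\lambda n^{-c})$. Thus \eqref{eq:stopped} equals $\Delta(x)-\E[g(z+r_T)V;T\le K]+O(\lambda n^{-c})$, which proves \eqref{eq:identity}.

For the bounds, introduce
\[
\Sigma=\max_{0\le i\le T\wedge K}(1+|z|+r_i)^7\,\Gamma(z+r_i,D_i\vee0).
\]
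By Lemma~\ref{lem:q}, the derivatives in the $i$th summand of \eqref{eq:identity} are at most $C\Sigma(1+r_i)^{-4}$ in absolute value, and $g(z+r_T)\le C\Sigma$. H\"older's inequality and Lemma~\ref{lem:over} give
\begin{equation}\label{eq:Sigma}
|\Delta(x)|\le C\delta\|\Sigma\|_{1+1/\zeta}+C\delta n^{-c}.
\end{equation}
If $r_i\ge16(1+|z|+M)$, then \eqref{eq:path} gives $D_i\ge r_i^2/2$, and the $i$th term of $\Sigma$ is bounded. Hence $\Sigma\le C\min(H,1+|z|+M)^7$. By \eqref{eq:M},
\begin{equation}\label{eq:Sigma2}
\|\Sigma\|_k\le C_k(1+|z|)^7\qquad\text{for every }k.
\end{equation}
This proves the first bound.

Now assume \eqref{eq:far}, with $|z|$ larger than a suitable constant, and suppose that $M\le|z|/100$. If $z>0$, then \eqref{eq:path} gives $D_i\ge(z+r_i)^2/4$ for all $i\le K$. If $z<0$, it gives $D_i\le(z+r_i)^2-z^2/3$ as long as $r_i\le|z|$. In that case $r_T\le|z|/2$, and $(z+r_i)^2-(D_i\vee0)\ge z^2/4$ for $i\le T$. In both cases $\Sigma\le Ce^{-c|z|}$. Since $|z|\le\log n$, \eqref{eq:M} gives $\P(M>|z|/100)\le Ce^{-c|z|}$. By \eqref{eq:Sigma2} and the Cauchy--Schwarz inequality, $\|\Sigma\|_{1+1/\zeta}\le Ce^{-c|z|}$. The second bound follows from \eqref{eq:Sigma}.
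\end{proof}

To identify the limit of $\Delta/\eta$ we recall some fluctuation theory; see \cite{Asmussen,Feller,Lai,S85}. Let $\Pi$ be a law with mean zero, variance one, finite third absolute moment, third moment $\gamma$ and span $h$. The first strict ascending ladder height $\mathcal H$ of the walk with step law $\Pi$ has span $h$ and a finite second moment. Put $\rho=\E\mathcal H^2/(2\E\mathcal H)$. Let $\bar V(y)$ be the expected overshoot of this walk at its first entrance into $[y,\infty)$. The renewal theorem gives, as $y\to\infty$,
\begin{equation}\label{eq:renewal}
\bar V(y)\to\rho\quad\text{if }h=0,\qquad\quad \bar V(y)-(h\lceil y/h\rceil-y)\to\rho-h/2\quad\text{if }h>0.
\end{equation}
If $\rho^+$ and $\rho^-$ are the constants for $\Pi$ and for its reflection, we have the classical identity
\begin{equation}\label{eq:WH}
\rho^+-\rho^-=\gamma/3.
\end{equation}
Indeed, the Wiener--Hopf factorization writes $1-\hat\Pi(u)=\frac12u^2(1+iu\gamma/3+o(u))$ as a constant times the product of $u(1+iu\rho^++o(u))$ and $u(1-iu\rho^-+o(u))$.

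Call a sequence of admissible walks, indexed by $n$, \emph{convergent} if:
\begin{itemize}
\item $\delta=O(\eta)$, and the parameters converge to some $z\in\R$;
\item for some functions $\beta,\omega$, we have $\beta_i/\eta\to\beta(r)$ and $\omega_i/\eta\to\omega(r)$ whenever $r_i\to r$;
\item for some law $\Pi$ and every $r$, we have $\eta^2\sum_{r_i\le r}d_L(\mathrm{Law}(\xi_i/\eta),\Pi)\to0$.
\end{itemize}
Then $\Pi$ has mean zero, variance one and a finite $p$th moment. With $\gamma,h,\rho$ as above, let
\[
J(x)=\big\{\cG_1\beta+\tfrac12\cG_2\omega-\tfrac\gamma6\cG_31+\rho q_x\big\}(z,x).
\]
Let $\Theta$ be uniform on $[-h/2,h/2]$ and independent of everything else; thus $\Theta=0$ if $h=0$.

\begin{proposition}\label{prop:limit}
Let $x_n\to x>0$. For a convergent sequence of walks:
\begin{enumerate}
\item[(i)] $\eta^{-1}\E\Delta(x_n+\eta\Theta)\to J(x)$;
\item[(ii)] $\limsup|\eta^{-1}\Delta(x_n)-J(x)|\le\frac h2q_x(z,x)$;
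\item[(iii)] if $x_n$ and all steps lie in $\eta h_n\mathbb Z$, where $h_n\to h>0$, then $\eta^{-1}\Delta(x_n)\to J(x)-\frac h2q_x(z,x)$.
\end{enumerate}
For a sequence of admissible walks whose parameters converge to $z$:
\begin{enumerate}
\item[(iv)] if $\lambda=o(\delta)$, all $\omega_i=0$, and $\beta_i/\delta\to\beta(r)$ whenever $r_i\to r$, then $\Delta(x_n)/\delta\to\cG_1\beta(z,x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the invariance principle, if $r_i\to r>0$ and $1\le k\le3$, then
\[
\E[\partial_x^kq(z+r_{i-1},D_{i-1});T\ge i]\to\E[\partial_x^kq(z+r,D(r));\tau>r].
\]
By \eqref{eq:Sigma2}, the left side is bounded by $C(1+r_i)^{-4}$. For a convergent sequence, the bounded $p$th moments also give $\eta^2\sum_{r_i\le r}|\E(\xi_i/\eta)^3-\gamma|\to0$. By dominated convergence, the first term of \eqref{eq:identity}, divided by $\eta$, therefore tends to $J-\rho q_x$. The second term is treated in Appendix~\ref{app:limit}, which completes (i)--(iii). In (iv), the second term and the third-moment part of the first are $O(\lambda)$, and dominated convergence applies to the rest.
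\end{proof}

\subsection{Proof of Theorem~\ref{thm:BE}}\label{sec:pfBE}

\emph{Two independent walks.} Write $\P^X,\E^X$ for conditioning on the design. Set
\[
\ell=\tk(t)n^{-1/3},\qquad \eta=(nf(t)\ell)^{-1/2}=\frac{|\mu'(t)|\ell}{2v(t)},\qquad a=\mu(t)+z|\mu'(t)|\ell.
\]
Let $(X_i^+,Y_i^+)$ and $(X_i^-,Y_i^-)$ be the $i$th observations to the right and to the left of $t$, counted from $t$. Let $S^\pm$ be the walks with steps $\xi_i^\pm=\pm\eta(Y_i^\pm-a)/v(t)$. They are independent under $\P^X$, and
\begin{equation}\label{eq:drift}
\E^X\xi_i^\pm=-2\eta^2(\pm z+w_i^\pm),\qquad w_i^\pm=\frac{|\mu(X_i^\pm)-\mu(t)|}{|\mu'(t)|\ell}.
\end{equation}
Order the observations by their covariates. By the concave majorant characterization of the LSE \cite[Chapter 1]{RWD}, $\hat\mu_n(X_{(k)})\ge a$ if and only if the greatest maximizer of $j\mapsto\sum_{i\le j}(Y_{(i)}-a)$ is at least $k$. So, if there are observations on both sides of $t$,
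\[
\{Z_n(t)<z\}=\{R<L\},\qquad\text{where }R=\max_{j\ge1}S_j^+,\quad L=\max_{j\ge0}S_j^-.
\]
Let $\Delta^\pm$ be the function $\Delta$ for the walk $S^\pm$, with parameter $\pm z$. Conditioning on $L$, and using $\E^Xq(z,L)=\int_0^\infty q_x(z,x)\P^X(L\ge x)\,dx$, we obtain
\begin{equation}\label{eq:two}
\P^X(Z_n(t)<z)-G(z)=\E^X\Delta^+(L)-\int_0^\infty q_x(z,x)\Delta^-(x)\,dx.
\end{equation}

\emph{The design.} Let $F$ be the distribution function of $X$, and let $u(x)=|F(x)-F(t)|/(f(t)\ell)$. Let $\hat u(x)$ be $\eta^2$ times the number of design points between $t$ and $x$, endpoints included, so that $\E\hat u=u$. Put
\[
\Lambda=1+\sup_{x\in[0,1]}\frac{|\hat u(x)-u(x)|}{\eta(1+u(x))}.
\]
For $j\ge0$, the supremum of $|\hat u-u|$ over $\{u\le2^j\}$ has $L_k$ norm at most $C_k\eta2^{j/2}$. To see this, condition on the binomial number of points in that set on each side of $t$, and apply the Dvoretzky--Kiefer--Wolfowitz inequality. Summing over $j$ shows that $\|\Lambda\|_k\le C_k$ for all $k$.

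The event $\{\Lambda>n^{\vartheta/2}\}$ thus has probability smaller than any power of $n$. We have $|\hat\mu_n(t)-\mu(t)|\le A+\max|\epsilon_i|$ and $v(t)\ge n^{-C}$, so the conditional third absolute moments of $Z_n$ and $\tilde Z_n$ are at most $n^C$. This event therefore contributes at most $Cn^{-1}(1+|z|)^{-3}$. From now on assume that $\Lambda\le n^{\vartheta/2}$.

With $u_i^\pm=u(X_i^\pm)$, we then have
\begin{equation}\label{eq:ui}
|u_i^\pm-r_i|\le2\eta\Lambda(1+r_i).
\end{equation}
There are at least $K$ points on each side of $t$, because $u(0)\wedge u(1)\ge c\log^2n$. By Cauchy's mean value theorem, $w_i^\pm/u_i^\pm$ is the ratio of the values of $|\mu'|/f$ at an intermediate point and at $t$. Hence
\[
w_i^\pm\ge cu_i^\pm,\qquad |w_i^\pm-u_i^\pm|\le C\ell^s(u_i^\pm)^{1+s}.
\]
Also $|\omega_i^\pm|\le Cv(t)^{-2}(\ell u_i^\pm)^s$. Since $\beta_i^\pm=2(w_i^\pm-r_i)$, both walks are admissible for $|z|\le\log n$, with
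\[
\lambda=C\eta\,v(t)^{-p/(p-2)}\le C\delta_n(t),\qquad \delta=C\Lambda\delta_n(t).
\]

\emph{The direct estimator for $|z|\le\log n$.} For $|z|\le1$, \eqref{eq:two} is $O(\delta)$ by Proposition~\ref{prop:one}. For $|z|>1$, the point $z^2/2$ cuts $[0,\infty)$ into two closed intervals. Condition \eqref{eq:far} holds for $\Delta^+$ on one of them, say $I^+$, and for $\Delta^-$ on the other, $I^-$. By Lemma~\ref{lem:q}, the events $\{R_z\in I^+\}$ and $\{R_{-z}\in I^-\}$ have probability at most $Ce^{-c|z|}$. By the bound on $\Delta^-(z^2/2)$, so does $\{L\notin I^+\}$. The two bounds of Proposition~\ref{prop:one} now give
\begin{equation}\label{eq:cond}
|\P^X(Z_n(t)<z)-G(z)|\le C\Lambda\delta_n(t)e^{-c|z|},
\end{equation}
and we take expectations.

\emph{Both estimators for $|z|>\log n$.} Let $M$ be the larger of the variables in \eqref{eq:M} for the two walks. It does not depend on $z$. If $z\ge M/2$, then \eqref{eq:drift} gives $R\le M$, while the index $j=\lceil\eta^{-2}\rceil$ gives $L\ge2z-3M-C$. Together with the symmetric argument, this shows that $|Z_n(t)|\le C(1+M)$.

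For the inverse take $z=0$. The greatest maximizer corresponds to an index $j$ with $S_j^+\ge0$ or $S_j^-\ge0$. Since $\E^XS_j^\pm\le-cr_j^2+Cr_j$, this forces $r_j\le C(1+M)$. At most $j+1$ design points lie between $t$ and $\hat\mu_n^{-1}(\mu(t))$, so the definition of $\Lambda$ gives $|\tilde Z_n(t)|\le C(1+M)$. The required bounds follow from \eqref{eq:M} and from the tail bound $\P(|Z|>y)\le Ce^{-cy^3}$ \cite{G89}.

\emph{The inverse for $|z|\le\log n$.} Put $t'=t+\ell z$. Then
\begin{equation}\label{eq:switch}
\{\tilde Z_n(t)<z\}=\{Z_n(t')<z'\},\qquad z'=\frac{n^{1/3}(\mu(t)-\mu(t'))}{\kappa(t')}.
\end{equation}
By (A3), $\delta_n(t')\le2\delta_n(t)$ and $|z'-z|\le C\delta_n(t)|z|(1+|z|)$. The bound for the direct estimator applies at $t'$, since its proof is unaffected if the two conditions on $t$ are relaxed by a factor of two. Finally, $|G(z')-G(z)|\le C\delta_n(t)(1+|z|)^{-3}$, by the decay of $\varphi$. \qed

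\subsection{Proof of Theorem~\ref{thm:edge}}\label{sec:pfedge}

Let $t_n=t+O(n^{-1/3})$ and $z_n\to z$. We use the construction of Section~\ref{sec:pfBE} at $(t_n,z_n)$, so that $\eta\asymp\ell\asymp n^{-1/3}$.

The processes $B_n^\pm(r)=(u_i^\pm-r_i)/\eta$, with $i=\lceil r/\eta^2\rceil$, are local uniform quantile processes. They converge in law, locally uniformly, to Brownian motions $B^\pm$. The variables $\Lambda$ are bounded in $L_2$. By \eqref{eq:regular}, for each $C$,
\[
\E\,\eta^2\sum_{i=1}^nd_L(P_{X_i},P_t)\one\{|X_i-t|\le C\ell\}\to0.
\]
Hence $\eta^2\sum_{r_i\le r}d_L(P_{X_i^\pm},P_t)\to0$ in probability, for each $r$. It suffices to prove our assertions along a further subsequence of an arbitrary subsequence. By Skorokhod's representation we may therefore assume that all these quantities, and $\Lambda$, converge almost surely.

Differentiability at $t$ gives, for bounded $r_i$,
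\[
w_i^\pm=u_i^\pm\pm\tfrac12(\alpha_1-\alpha_2)\ell(u_i^\pm)^2+o(\ell).
\]
Consequently,
\[
\beta_i^\pm=\pm(\alpha_1-\alpha_2)\ell r_i^2+2\eta B^\pm(r_i)+o(\ell),\qquad \omega_i^\pm=\pm\alpha_3\ell r_i+o(\ell).
\]
Thus, almost surely, both sequences of walks are convergent. Their limiting step laws are those of $\pm\epsilon/v(t)$ under $P_t$, with span $h'=h/v(t)$ and third moments $\pm\gamma$, where $\eta\gamma/\ell\to\alpha_4/2$. Let $J^\pm$ be the corresponding functions, and let $\Theta$ be uniform on $[-h'/2,h'/2]$.

The function $q_x(z,\cdot)\one_{(0,\infty)}$ has bounded variation, and $\Delta^-=O(\eta)$. So replacing $\Delta^-(x)$ by $\E^X\Delta^-(x+\eta\Theta)$ changes the integral in \eqref{eq:two} by $O(\eta^2)$. Also, $L$ converges in law to $R_{-z}$, which is positive. Proposition~\ref{prop:limit}(i) and bounded convergence give
\begin{equation}\label{eq:smoothed}
\begin{split}
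&\eta^{-1}\Big\{\E^X\Delta^+(L+\eta\Theta)-\int_0^\infty q_x(z_n,x)\Delta^-(x)\,dx\Big\}\\
&\qquad\to\int_0^\infty J^+(x)q_x(-z,x)\,dx-\int_0^\infty J^-(x)q_x(z,x)\,dx.
\end{split}
\end{equation}
The left side is bounded by $C\Lambda$, so we may take expectations. The terms containing $B^\pm$ are linear in $B^\pm$ and have mean zero. The expectation of the braces in \eqref{eq:smoothed} is therefore
\begin{equation}\label{eq:assemble}
\ell(\alpha_1-\alpha_2)[\cG_1r^2]_++\ell\alpha_3[\tfrac12\cG_2r]_+-\frac{\eta\gamma}6[\cG_31]_++\eta(\rho^+-\rho^-)\langle q_x\rangle+o(\ell).
\end{equation}
By Lemma~\ref{lem:explicit} and \eqref{eq:WH}, this is $\ell Q(z)+o(\ell)$.

Now remove $\Theta$, which turns the braces into \eqref{eq:two}. By Proposition~\ref{prop:limit}(ii) and Fatou's lemma, the expectation changes by at most
\[
\tfrac12\eta h'\langle q_x\rangle(z)+o(\ell)=\ell\alpha_5\psi(z)+o(\ell).
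\]
This proves
\begin{equation}\label{eq:local}
\limsup\big|\ell^{-1}\{\P(Z_n(t_n)<z_n)-G(z_n)\}-Q(z)\big|\le\alpha_5\psi(z).
\end{equation}
Suppose in addition that the level $a$ equals $\mu(t)$ for all $n$, and that $Y-a\in h\mathbb Z$ with $h>0$. Then all steps, and $L$, lie in $\eta h\mathbb Z/v(t_n)$. By Proposition~\ref{prop:limit}(iii), the quantity inside the absolute value in \eqref{eq:local} then tends to $-\alpha_5\psi(z)$.

Taking $t_n=t$ gives the assertion on $e_n$, locally uniformly in $z$. For the inverse we use \eqref{eq:switch}, in which the level is $\mu(t)$. Since $\kappa'/\kappa=(\alpha_1-\alpha_2+\alpha_3)/3$,
\[
z'=z+\ell z^2\Big(\frac{\alpha_1}2-\frac{\kappa'}\kappa\Big)+o(\ell)=z+\frac{\ell z^2}6(\alpha_1+2\alpha_2-2\alpha_3)+o(\ell).
\]
Expanding $G(z')$ gives the assertions on $\tilde e_n$, locally uniformly. Finally, Theorem~\ref{thm:BE} shows that
\begin{equation}\label{eq:dom}
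|e_n(z)|+|\tilde e_n(z)|\le C(1+|z|)^{-3},
\end{equation}
which gives uniformity on $\R$. \qed

\subsection{Proof of Theorem~\ref{thm:bias}}\label{sec:pfbias}

Since $\E Z=0$, every integrable variable $Z'$ satisfies
\begin{equation}\label{eq:mean}
\E Z'=-\int_\R\{\P(Z'<z)-G(z)\}\,dz.
\end{equation}
Hence the two biases are
\[
-\kappa\tk n^{-2/3}\int(Q+e_n)\qquad\text{and}\qquad-\tk^2n^{-2/3}\int(\tilde Q+\tilde e_n).
\]
By Lemma~\ref{lem:explicit}, $\int Q=\nu(\alpha_1-\alpha_2-2\alpha_3)/3$ and $\int\tilde Q=\nu(\alpha_1/2-\alpha_3)$. Theorem~\ref{thm:edge} and \eqref{eq:dom} now prove (ii), and also (i) when $h=0$.

When $h>0$, we show that the lattice effect disappears on integrating over $z$. The following lemma is proved in Appendix~\ref{app:smooth}. In it, both $\Delta^+$ and $L$ depend on $z$.

\begin{lemma}\label{lem:smooth}
In Section~\ref{sec:pfedge}, take $t_n=t$ and fix a sequence of designs along which the walks are convergent. For every continuous function $w$ with compact support,
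\[
\eta^{-1}\int w(z)\,\E^X\big[\Delta^+(L+\eta\Theta)-\Delta^+(L)\big]\,dz\to0.
\]
\end{lemma}

This expression is bounded by $C\Lambda$, so its expectation also tends to zero. Comparing \eqref{eq:two} with \eqref{eq:smoothed} and \eqref{eq:assemble}, we get $\int we_n\to0$. By \eqref{eq:dom}, $\int e_n\to0$, and (i) follows. \qed

\medskip
In the example of Remark~\ref{rem:jump}, each walk is still convergent, and the right one has span zero. So \eqref{eq:assemble} gives the expansion of the distribution function, and only its overshoot term is nonzero. On the right, the ladder height is exponential with mean $2^{-1/2}$, so $\rho^+=2^{-1/2}$. On the left it equals one, so $\rho^-=1/2$. Since $\eta=\kappa n^{-1/3}/2$, \eqref{eq:mean} gives the stated limit.

\subsection{Proof of Theorem~\ref{thm:order}}

Part (i) follows from Theorem~\ref{thm:BE} and \eqref{eq:mean}. For $s=1$, part (ii) follows from Theorem~\ref{thm:bias}, with $\alpha_1=-1/2$ and the other coefficients zero.

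Let $s<1$, fix $z$, and keep $\ell$ and $\eta$ at their values for the point $t_0$. Put $y=0$ in the direct problem and $y=z$ in the inverse problem. Form the two walks by cutting the sample at $t_0+\ell y$, with level $a=\ell(z-y)$. Then $\{R<L\}$ is $\{Z_n(t_0)<z\}$ or $\{\tilde Z_n(t_0)<z\}$, respectively, and the decomposition \eqref{eq:two} holds for this event.

We may restrict attention to designs with $\Lambda\le n^{(1-s)/6}$, since the others have probability $o(n^{-1})$. Along any sequence of such designs, \eqref{eq:ui} shows that the walks are admissible with $\lambda=C\eta$ and $\delta=C\ell^s$. Moreover, $\omega_i^\pm=0$, and
\[
\beta_i^\pm/\ell^s\to\beta^\pm(r)=\mp\tfrac12|y\pm r|^{1+s}\qquad\text{when }r_i\to r.
\]
By Proposition~\ref{prop:limit}(iv), $\ell^{-s}\{\P(R<L)-G(z)\}$ converges to
\[
\int_0^\infty\cG_1\beta^+(z,x)q_x(-z,x)\,dx-\int_0^\infty\cG_1\beta^-(-z,x)q_x(z,x)\,dx.
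\]
This is strictly negative, because $q_x>0$. Theorem~\ref{thm:BE} provides an integrable bound, so \eqref{eq:mean} and dominated convergence complete the proof. \qed

\subsection{Proofs of Theorems~\ref{thm:pool} and \ref{thm:risk}}

By Theorem~\ref{thm:BE}, the variables $Z_n^2$ and $\tilde Z_n^2$ are uniformly integrable, and the variances of $Z_n$ and $\tilde Z_n$ tend to $\nu$. As in \cite[Theorem 3.1]{BDS}, Lindeberg's theorem gives $\sqrt m\,n^{1/3}(\bar\theta-\E\bar\theta)\stackrel d\to\mathcal N(0,\sigma^2)$. By Theorem~\ref{thm:bias}, $\E\bar\theta-\theta_0=(b_0+o(1))n^{-2/3}$. This proves (i) and (ii) of Theorem~\ref{thm:pool}. With $c_n=m/n^{2/3}$, we also get
\[
N^{4/5}\E(\bar\theta-\theta_0)^2=(\sigma^2+o(1))c_n^{-1/5}+(b_0^2+o(1))c_n^{4/5}.
\]
Minimizing over $c_n$ proves (iii).

The convergence of the variances is uniform over $\mathcal P_s$, so $\Var\,\bar\theta\asymp m^{-1}n^{-2/3}$ throughout that class. By Theorem~\ref{thm:order}(i), the squared bias is at most $Cn^{-2(1+s)/3}$. The model of Theorem~\ref{thm:order}(ii) attains this order and belongs to $\mathcal P_s$; in the inverse problem we take $t_0=1/2$ and add $a$ to $\mu$. Multiplying by $N^{2/3}$ proves Theorem~\ref{thm:risk}. \qed

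\appendix
\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:q}}\label{app:q}

Since $r^2\ge r-1/4$, we have $\P(R_0\ge y)\le e^{1/2-2y}$. For $z\ge0$, $0\le R_z\le R_0$. For $z<0$,
\[
W(|z|)\le R_z-z^2\le\max_{r\le|z|}W(r)+R_0',
\]
where $R_0'$ is distributed as $R_0$. This proves the concentration bound.

The function $q$ is the probability that the diffusion $(z+r,D(r))$, whose generator is $\cL$, never reaches $\{x=0\}$. By standard parabolic theory it is a smooth solution of $\cL q=0$ up to that boundary, where it vanishes. It is positive for $x>0$, so $g>0$ by Hopf's lemma.

Let $\varrho=(1+|z|)^{-1}$, and consider the set of $(z',x')$ with $|z'-z|\le\varrho^2$, $|x'-x|\le2\varrho$ and $x'\ge0$. By the concentration bound, the oscillation of $q$ on this set is at most $C\Gamma(z,x)$, if $c_0$ is small enough. After rescaling time by $\varrho^2$ and space by $\varrho$, the coefficients of the equation and all their derivatives are bounded uniformly in $z$. The interior and boundary Schauder estimates \cite[Chapter IV]{LSU} then bound each derivative of a solution at the center by a constant times its supremum norm, provided that the solution vanishes on the boundary portion used. If $x\ge\varrho$, apply the interior estimate to $q-q(z,x)$. If $x<\varrho$, apply the boundary estimate to $q$, whose supremum equals its oscillation. Undoing the scaling gives the result. \qed

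\subsection{Proof of Lemma~\ref{lem:over}}\label{app:over}

Put $\bar\xi_i=\xi_i/\lambda$, $y_i=D_i/\lambda$ and $\varsigma=\eta^2/\lambda^2$. By \eqref{eq:moments},
\[
|\E\bar\xi_i|\le CH\lambda\varsigma,\qquad \E\bar\xi_i^2\ge\varsigma/2,\qquad \E|\bar\xi_i|^p\le C\varsigma.
\]
For a constant $A_0\ge1$, let $\Psi(y)=\max(A_0+y,A_0/2)^{-\zeta}$. For $y\ge0$, $d=A_0+y$ and all real $\xi$,
\[
\Psi(y-\xi)\ge\Psi(y)+\zeta d^{-1-\zeta}\xi+cd^{-2-\zeta}\xi^2-Cd^{-p-\zeta}|\xi|^p,
\]
with $c,C$ independent of $A_0$. For $|\xi|\le d/2$ this is Taylor's formula. For $|\xi|>d/2$, the right side is negative if $C$ is large. Choosing $A_0$ large, we obtain
\begin{align*}
\E\Psi(y-\bar\xi_i)-\Psi(y)&\ge c\varsigma d^{-2-\zeta}-C\varsigma H\lambda d^{-1-\zeta}\\
&\ge c'\varsigma d^{-2-\zeta}-C'\varsigma(H\lambda)^{2+\zeta}.
\end{align*}
The function $\Psi$ is bounded, and $K\varsigma(H\lambda)^{2+\zeta}\le H^{3+\zeta}\lambda^\zeta\le C$. Summing over the steps up to time $T$ therefore gives
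\[
\varsigma\sum_i\E\big[(1+y_{i-1})^{-2-\zeta};T\ge i\big]\le C.
\]
Since $p=3+2\zeta$, we have $\E(\bar\xi_i-y-1)_+^{1+\zeta}\le C\varsigma(1+y)^{-2-\zeta}$ for $y\ge0$. Consequently $\E(V/\lambda-1)_+^{1+\zeta}\le C$. \qed

\subsection{The overshoot term in Proposition~\ref{prop:limit}}\label{app:limit}

The step laws converge only on average. We first show that the passage time cannot concentrate on a small exceptional set of indices.

\begin{lemma}\label{lem:localT}
For a convergent sequence of walks and $B>1$, there is $C_B$ such that $\P(T=i)\le C_B\eta^2$ for all levels $x>0$ and all $i$ with $1/B\le r_i\le B$.
\end{lemma}

\begin{proof}
Constants may depend on $B$. The event $\{T=i\}$ requires $\xi_i>0$, so we condition on $\xi_i=y\eta>0$. Let $k=\lfloor i/2\rfloor-1$. If $T=i$, then $S_{i-1}\in[x-y\eta,x)$, and the walk $S'$ with steps $-\xi_{i-1},\dots,-\xi_{i-k}$ stays below $y\eta$. Given these $k$ steps, the first event has probability at most $C(1+y)\eta$, by the classical Berry--Esseen theorem applied to the earlier steps.

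We claim that the second event also has probability at most $C(1+y)\eta$. Let $D'_j=y\eta-S'_j$, and let $T'$ be the first $j$ with $D'_j\le0$. Let $\Phi$ have three bounded derivatives and equal $1-e^{-A_0u}$ for $u\ge0$. A step $\xi'$ of $S'$ has mean $O(\eta^2)$ and third absolute moment $O(\eta^3)$. So for $u\ge0$ and a large constant $A_0$,
\[
\E\Phi(u-\xi')-\Phi(u)\le\eta^2e^{-A_0u}(CA_0-A_0^2/4)+C\eta^3\le C\eta^3.
\]
Summing up to $T'\wedge k$, and using Lemma~\ref{lem:over} on $\{T'\le k\}$, we get
\[
\E[\Phi(D'_k\vee0);T'>k]\le C(1+y)\eta.
\]
Both $\Phi(D'_k\vee0)$ and $\one\{T'>k\}$ are nonincreasing functions of the independent steps of $S'$. By Harris's inequality, the left side is at least $\E\Phi(D'_k\vee0)\,\P(T'>k)$. The first factor is bounded below, by the central limit theorem. This proves the claim. Hence $\P(T=i)\le C\eta^2\E(1+|\xi_i|/\eta)^2\le C\eta^2$.
\end{proof}

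We now complete the proof of Proposition~\ref{prop:limit}(i)--(iii). Work at the level $x_n+\eta\Theta'$, where $\Theta'=\Theta$ in (i) and $\Theta'=0$ in (ii) and (iii). Let $z_n\to z$ be the parameters of the walks, and put $g_n=g(z_n+r_T)\one\{T\le K\}$. We must find the limit points of $\E[g_nV]/\eta$.

By \eqref{eq:Sigma2}, $g_n$ is bounded in every $L_k$. By \eqref{eq:M} and \eqref{eq:path},
\begin{equation}\label{eq:late}
\lim_{B\to\infty}\limsup_n\P(B<r_T\le H)=0.
\end{equation}
So the invariance principle and Lemma~\ref{lem:explicit} give $\E g_n\to q_x(z,x)$.

Fix $B>2h+2$. Let $d_i=\sum_{j\ge1}2^{-j}d_L(\mathrm{Law}(\xi_{i+j}/\eta),\Pi)$, the sum running over the existing steps. Then $a_n:=\eta^2\sum_{r_i\le B}d_i\to0$. Hence the set $\mathcal B_n=\{i:r_i\le B,\ d_i>\sqrt{a_n}\}$ has $o(\eta^{-2})$ elements. Let $T^*$ be the passage time of the level $x_n-B\eta$. Put $y^*=(x_n-S_{T^*})/\eta\le B$, and
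\[
\mathcal A=\{1/B\le r_{T^*}\le B,\ T^*\notin\mathcal B_n,\ y^*\ge B/2\}.
\]
We have $T^*\le T$, with strict inequality on $\mathcal A$. The invariance principle and \eqref{eq:late}, applied to $T^*$, control the first condition in $\mathcal A$. Lemma~\ref{lem:localT} controls the second, and Lemma~\ref{lem:over} the third. Thus
\begin{equation}\label{eq:A}
\lim_{B\to\infty}\limsup_n\P(\{T\le K\}\setminus\mathcal A)=0.
\end{equation}

Take any sequence of values of $(T^*,y^*)$ allowed by $\mathcal A$, with $y^*\to y\in[B/2,B]$. The steps after $T^*$, divided by $\eta$, converge in law to i.i.d.\ steps with law $\Pi$, and we may couple them to converge almost surely. The limiting walk exceeds every level, so $T-T^*$ is tight. The position of a walk at first passage is its running maximum. Therefore, for each $e>0$, the limit points of $(S_T-S_{T^*})/\eta$ lie between the first-passage positions of the limiting walk at the levels $y+\Theta'-e$ and $y+\Theta'+e$. Lemma~\ref{lem:over}, applied to the restarted walk, gives uniform integrability. So the limit points of $\E(V/\eta\mid T^*,y^*)$ lie in
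\[
\big[\,\E\bar V(y+\Theta'),\ \E\bar V((y+\Theta')+)\,\big].
\]
In case (iii), the coupled steps and the level, measured in lattice units, are eventually equal to their limits. There the limit is $\bar V(y)$, with $y\in h\mathbb Z$.

By \eqref{eq:renewal}, letting first $n\to\infty$ and then $B\to\infty$, the conditional expectation $\E(V/\eta\mid T^*,y^*)$ approaches, uniformly on $\mathcal A$,
\begin{equation}\label{eq:three}
\rho\ \text{ in (i)},\qquad \text{the interval }[\rho-h/2,\rho+h/2]\ \text{ in (ii)},\qquad \rho-h/2\ \text{ in (iii)}.
\end{equation}

Let $g_n^*=g(z_n+r_{T^*})\one_{\mathcal A}$. By \eqref{eq:Sigma2}, it is bounded in every $L_k$, uniformly in $B$. The tightness of $T-T^*$ on $\mathcal A$ and \eqref{eq:A} imply that $\lim_B\limsup_n\|g_n-g_n^*\|_k=0$ for every $k$. By H\"older's inequality and Lemma~\ref{lem:over}, we may therefore replace $g_n$ by $g_n^*$ in $\E[g_nV]/\eta$. Conditioning on $(T^*,y^*)$ shows that the limit points are given by \eqref{eq:three}, multiplied by $q_x(z,x)$, as required. \qed

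\subsection{Proof of Lemma~\ref{lem:smooth}}\label{app:smooth}

Write $R(z)$ and $L(z)$ to show the dependence on $z$. With $S_j^\pm$ denoting the walks for $z=0$,
\[
R(z)=\max_{j\ge1}(S_j^+-2zr_j),\qquad L(z)=\max_{j\ge0}(S_j^-+2zr_j).
\]
Both are convex, and $\Xi=L-R$ is an increasing, piecewise linear bijection of $\R$.

Fix $e>0$. Let $\phi:[0,\infty)\to[0,1]$ be continuous, zero on $[0,e]$ and one on $[2e,\infty)$. Split the expectation in the lemma according to $1=\phi(L)+(1-\phi(L))$. Since $\Delta^+=O(\eta)$ and $\P^X(L\le2e)\le C(e+\eta)$ on the support of $w$, the second part contributes $O(e+\eta)$. Since $\Theta$ is centered, $\E q(z,x+\eta\Theta)-q(z,x)=O(\eta^2)$ for $x\ge e$. The first part therefore contributes $\E^XI_n+O(\eta)$, where
\[
I_n=\frac1\eta\int w(z)\phi(L(z))\,k\Big(\frac{\Xi(z)}\eta\Big)dz
=\int k(y)\,\frac{w\,\phi(L)}{\Xi'}\big(\Xi^{-1}(\eta y)\big)\,dy
\]
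and $k(y)=\P(y+\Theta>0)-\one\{y>0\}$. The function $k$ is bounded, has compact support, and has integral zero. As $e$ is arbitrary, it suffices to show that $\E^XI_n\to0$.

By the invariance principle and \eqref{eq:M}, the pair $(R(z),L(z))$ converges in law, locally uniformly in $z$, to $(R_z,R'_{-z})$, built from independent Brownian motions. Take versions that converge almost surely. The first limit is convex with negative one-sided derivatives, and the second is convex with positive ones. They cross at a unique point $z_0$.

Almost surely, both are differentiable at $z_0$. Indeed, given the first function, it has countably many points of nondifferentiability, and at each of them the value of the second function has a continuous law. The same holds with the roles exchanged. When convex functions converge, their one-sided derivatives at points tending to a differentiability point of the limit converge to the derivative there. Hence the factor multiplying $k(y)$ in $I_n$ converges, uniformly on the support of $k$, to a finite limit that does not depend on $y$. Since $\int k=0$, we conclude that $I_n\to0$ in probability.

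It remains to check uniform integrability. Let $z^*$ be an upper bound for the support of $w$, and let $T^*$ be the first $j$ with $S_j^-+2z^*r_j\ge e$. Wherever $w\,\phi(L)\ne0$, the maximum defining $L$ is attained only at indices $j\ge T^*$, so $\Xi'\ge2r_{T^*}$. Thus $|I_n|\le C/r_{T^*}$. For small $r$, the drift accumulated up to time $r$ is at most $e/2$. The Doob and Marcinkiewicz--Zygmund inequalities for third moments then give $\P^X(r_{T^*}\le r)\le C_er^{3/2}$. So $I_n$ is bounded in $L_{5/4}$, and $\E^XI_n\to0$. \qed

\end{document}
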